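\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\optkz}{\opt_{k,z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\key}{key}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{$k$-Center Clustering with Outliers in Sliding Windows:\\
Optimal Storage and Logarithmic Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-center problem with $z$ outliers, all but $z$ of the input points must be
covered by $k$ balls of the smallest possible common radius. De~Berg, Monemizadeh and
Zhong gave a $(1+\eps)$-approximate sketch for this problem in the sliding-window model.
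In a space of doubling dimension~$d$ it uses $O((kz/\eps^d)\log\sigma)$ storage and
$O((kz/\eps^d)^3\log\sigma)$ time per arrival. Here $\sigma$ is the spread, and the range
of the distances has to be known in advance.

We give a deterministic sketch that handles an arrival in $O(\log(kz/\eps))$ worst-case
time, whatever the spread. It needs no knowledge of the distances and uses
$O((kz/\eps^d)\log(2+\eps\sigma/k^{1/d}))$ storage. We prove that this amount of storage is
optimal for all $k$, $z$ and~$d$, even for arbitrary randomized algorithms, and even if only
the centers have to be reported. This answers the question of De~Berg et al.\ whether
randomization helps. In Euclidean $\Reals^d$ we show that the optimal exponent of $1/\eps$
is $d$ when $k\geq d$, but only $(d+1)/2$ when $k=1$.
\end{abstract}

%------------------------------------------------------------------
\section{Introduction}
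%------------------------------------------------------------------
A common way to summarize a large point set is to cover it by a few small balls. Since a
single stray point can make such a cover useless, one usually allows some points to be
left out. For a multiset $P$ in a metric space~$X$ and integers $k\geq 1$ and $z\geq 0$,
the \emph{$k$-center problem with $z$ outliers} asks for balls that attain
\[
\optkz(P):=\min\{r : \text{some $k$ balls of radius $r$ in $X$ miss at most $z$ points of $P$}\}.
\]
We consider this problem in the \emph{sliding-window model}. Points arrive one at a time,
each point expires $W$ time units after its arrival, and $P(t)$ denotes the multiset of
points that have arrived but not expired at time~$t$. We want a small sketch that is
cheap to update and from which we can compute a $(1+\eps)$-approximate solution for~$P(t)$.

The bounds depend on two further parameters. The \emph{doubling dimension} $d$ is the
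least number such that every ball in $X$ can be covered by $2^d$ balls of half its radius;
we treat $d\geq 1$ as a known constant. The \emph{spread} $\sigma$ of a point set is its
diameter divided by its smallest nonzero distance. In the abstract and the introduction we
write $z$ for $z+1$ in asymptotic bounds. Logarithms are binary.

\paragraph*{Previous work}
Without outliers and in general metric spaces, Cohen-Addad, Schwiegelshohn and
Sohler~\cite{css} maintain a $(6+\eps)$-approximation with $O((k/\eps)\log\sigma)$ storage.
Giliberti, Hajiaghayi and Monemizadeh~\cite{ghm} recently lowered the ratio to $4+\eps$, with
$O((k^2/\eps)\log\sigma)$ storage. They also showed that, in the distance-oracle model,
ratio~$4$ requires storage that grows with the window.

For doubling spaces, De~Berg, Monemizadeh and Zhong~\cite{bmz} obtained ratio $1+\eps$, with
outliers. They maintain a separate structure for each of $\log\sigma$ guesses of the radius,
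so they need bounds on the smallest and largest distance in the stream. Pellizzoni,
Pietracaprina and Pucci~\cite{ppp} do without these bounds, and without knowing~$d$. They
obtain a $(3+\eps)$-approximation that may leave $(1+\lambda)z$ points uncovered; taking
$\lambda=1/(2z)$ gives $z$ outliers, at the price of more storage. Both algorithms visit
every guess at every arrival. Table~\ref{ta:results} lists their bounds.

De~Berg et al.~\cite{bmz} also proved an $\Omega((kz/\eps)\log\sigma)$ lower bound on the
line, for large~$\sigma$. De~Berg, Biabani and Monemizadeh~\cite{bbm} raised it to
$\Omega((kz/\eps^d)\log\sigma)$ in $(\Reals^d,L_\infty)$. These bounds count stored
expiration times. They apply to deterministic algorithms that report a radius and whose
answer changes only at an arrival or at a stored expiration time. The first of these papers
ends by asking whether randomized algorithms can do better.

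\begin{table}[t]
\centering\small
\begin{tabular}{cccc}
storage & time per arrival & needs distance bounds & ref.\\ \hline
$(kz/\eps^d)\log\sigma$ & $(kz/\eps^d)^3\log\sigma$ & yes & \cite{bmz}\\
$((k+z)z/\eps^d)\log W\log\sigma$ & $((k+z\log W)/\eps^d)\log\sigma$ & no & \cite{ppp}\\
$(kz/\eps^d)\log(2+\eps\sigma/k^{1/d})$ & $\log(kz/\eps)$ & no & here
\end{tabular}
\caption{Asymptotic bounds of sliding-window sketches that leave at most $z$ outliers, in
doubling dimension~$d$. In the second row $W$ is the number of points in the window.}
\label{ta:results}
\end{table}

\paragraph*{Our contribution}
Our first result, Theorem~\ref{th:main}, is a deterministic $(1+\eps)$-approximate sketch
with $O(\log(kz/\eps))$ worst-case update time. All earlier bounds were polynomial in $k$,
$z$ and $1/\eps$, and grew with the spread. The sketch uses
$O((kz/\eps^d)\log(2+\eps\sigma/k^{1/d}))$ storage, where $\sigma$ is unknown to the algorithm
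and only has to bound the spread of each single window. For large $\sigma$ this is the
bound of~\cite{bmz}, and for $\sigma=O(k^{1/d}/\eps)$ the logarithmic factor disappears.
A query makes one near-linear-time pass over the sketch and then solves a static instance
with $O(kz/\eps^d)$ points.

Our second result, Theorem~\ref{th:lb}, is a matching lower bound. It counts bits of memory
and assumes nothing about how the algorithm works. It holds for randomized algorithms, for
every $k\geq 1$ and $z\geq 0$, and whether the algorithm reports the radius or only the
centers. So randomization does not help.

Finally, we show that in Euclidean $\Reals^d$ the optimal exponent of $1/\eps$ depends on~$k$.
For $k=1$ we reduce the storage to $O((z/\eps^{(d+1)/2})\log\sigma)$
(Theorem~\ref{th:one}). For every $k$ we prove (Theorem~\ref{th:lb-eucl}) that the exponent
is at least
\[
e(k,d):=d-\max(d-k,0)/2^k .
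\]
This is tight for $k=1$ and for $k\geq d$, and hence for all $k$ in the plane. For $1<k<d$
a gap remains.

%------------------------------------------------------------------
\section{The algorithm}
\label{se:alg}
%------------------------------------------------------------------
Different arrivals count as different points, even if they have the same location. A point,
a time or a distance takes one word of storage. Computing a distance, or the rounded
logarithm of a distance, takes constant time. Let $\sigma$ bound the spread of every
window~$P(t)$. We use that $\optkz(Q)\leq\optkz(Q')$ for $Q\subseteq Q'$, and the packing bound
\begin{equation}\label{eq:pack}
\text{a ball of radius $\rho\geq r$ contains at most $(4\rho/r)^d$ points with pairwise distances $>r$,}
\end{equation}
which follows by halving the radius $\lceil\log(2\rho/r)\rceil$ times. A volume argument gives
\eqref{eq:pack} in Euclidean $\Reals^d$ as well, so there all our bounds hold with $d$ the
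ordinary dimension.

As in~\cite{bmz}, we group nearby points and keep only the $z+1$ newest points of each
group. However, we do not guess the radius. We cut the stream into consecutive blocks and
store each block at a resolution that is justified by some newer block. Neighboring blocks
are merged by a rule on triples, in the spirit of the smooth histograms of Braverman and
Ostrovsky~\cite{bo}. Every merge may introduce an error, and a point may take part in
arbitrarily many merges. The key observation is that if we always perform the \emph{oldest}
possible merge, then each point is displaced at most twice per scale.

Fix a parameter $0<\delta\leq 1$ and define
\[
m:=\lceil k(160/\delta)^d\rceil+1,\qquad M:=(z+1)m .
\]

\subsection{A summary for a single block}
A \emph{summary} of a set $B$ of stream points has a \emph{level}
$\ell\in\mathbb{Z}\cup\{-\infty\}$, where $2^{-\infty}=0$. It stores a set $A\subseteq B$ of
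\emph{anchors} and, for each anchor~$a$, a set $R(a)$ of \emph{representatives}. Its
\emph{size} is $\sum_{a\in A}|R(a)|$. Summaries pay no attention to expirations, and they
satisfy three invariants.
\begin{description}
\item[(Inv-1)] The anchors have pairwise distances greater than $2^\ell$.
\item[(Inv-2)] Each point of $B$ is assigned to one anchor, and each anchor has a point
assigned to it. (The assignment is not stored.) The set $R(a)$ consists of the $z+1$ newest
points assigned to~$a$, or of all of them if there are fewer.
\item[(Inv-3)] Each point of $B$ is within distance $8\cdot 2^\ell$ of its anchor.
\end{description}
To \emph{transfer} an anchor $y$ to an anchor $a$ means to reassign the points of $y$ to~$a$,
to replace $R(a)$ by the (at most) $z+1$ newest points of $R(a)\cup R(y)$, and to delete~$y$.

All transfers are made by the routine $\textsc{Absorb}(A,Y,\ell)$. Its input consists of two
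sets of anchors, where $A$ satisfies (Inv-1) for level~$\ell$. For each $y\in Y$ in turn, it
finds a $2$-approximate nearest neighbor $a$ of $y$ in the current set~$A$. If
$\dist(y,a)\leq 2^{\ell+1}$, it transfers $y$ to~$a$. Otherwise, or if $A$ is empty, it adds
$y$ to~$A$. The result has level $\ell$ and satisfies (Inv-1) and (Inv-2). During a call, the
anchor of a point changes at most once, by a distance of at most $2^{\ell+1}$, and only if
that anchor was in~$Y$.

We build three operations from this routine.
\begin{itemize}
\item $\textsc{Init}(B)$ makes every point its own anchor and calls
$\textsc{Absorb}(\emptyset,B,-\infty)$.
\item \textsc{Union} takes summaries of two consecutive parts of the stream. Let $A$ and
$\ell$ be the anchors and the level of the summary with the higher level; in case of a tie,
take the older summary. Let $Y$ be the anchors of the other one. The result is
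$\textsc{Absorb}(A,Y,\ell)$.
\item \textsc{Reduce} raises the level of a summary until its size is at most~$M$; see
Algorithm~\ref{alg:reduce}. It is a variant of the doubling algorithm of Charikar
et al.~\cite{ccfm} that uses keys to avoid looking at isolated anchors. To \emph{refresh} an
anchor $a$ means to set $\key(a)$ to the distance from $a$ to a $2$-approximate nearest
neighbor among the other anchors.
\end{itemize}

\begin{algorithm}[h]
\caption{\textsc{Reduce}(a summary with anchor set $A$ and level $\ell$)}\label{alg:reduce}
\begin{algorithmic}[1]
\State $Y\gets A$
\While{the size exceeds $M$}
  \State Refresh the anchors in $Y$ that have not been deleted.
  \State $\ell\gets\max\bigl(\ell+1,\ \lceil\log\min_{a\in A}\key(a)\rceil-1\bigr)$ \label{li:level}
  \State $Y\gets\{a\in A:\key(a)\leq 2^{\ell+1}\}$
  \State $A\gets\textsc{Absorb}(A\setminus Y,Y,\ell)$
\EndWhile
\end{algorithmic}
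\end{algorithm}

We call an iteration of the loop a \emph{phase}. Its level is the value set in
line~\ref{li:level}. The anchor set only shrinks from phase to phase, so every anchor $a$ is
at distance at least $\key(a)/2$ from all other anchors. Hence $A\setminus Y$ is a legal input
for \textsc{Absorb}. For the same reason, or by (Inv-1) if the first term attains the maximum
in line~\ref{li:level},
\begin{equation}\label{eq:sep}
\text{a phase of level $\ell$ starts with anchors at pairwise distances greater than $2^{\ell-1}$.}
\end{equation}
The loop ends at the latest when $2^\ell$ reaches the diameter, because then only one anchor
is left. Invariant (Inv-3) depends on the order in which the operations are used, and we
prove it below.

\subsection{A sketch for the whole window}
The sketch consists of a list $B_1,\ldots,B_s$ of consecutive \emph{blocks} of the stream,
from oldest to newest, and a buffer holding all points that arrived after~$B_s$. For each
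block $B$ we store the expiration time of its newest point and two summaries:
\begin{itemize}
\item a \emph{fine summary} of size at most $2M$, whose level we denote by $\lambda(B)$;
\item a \emph{coarse summary} of size at most $M$, obtained by running \textsc{Reduce} on a
copy of the fine summary, whose level we denote by $\gamma(B)$. Thus $\gamma(B)\geq\lambda(B)$.
\end{itemize}
A triple $(B_i,B_{i+1},B_{i+2})$ is \emph{eligible} if
$\max(\gamma(B_i),\gamma(B_{i+1}))\leq\gamma(B_{i+2})$.

\paragraph*{Handling departures and arrivals}
A departure requires no action. An arriving point is put into the buffer. Whenever a batch of
$M$ arrivals is complete, we execute one \emph{round}, given in Algorithm~\ref{alg:round}.
Note that a block $B$ made in line~\ref{li:merge} has
$\lambda(B)=\max(\gamma(B_i),\gamma(B_{i+1}))$, and that its fine summary has size at most~$2M$.

\begin{algorithm}[h]
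\caption{\textsc{Round}(a batch $Q$ completed at time $t$)}\label{alg:round}
\begin{algorithmic}[1]
\State Move $Q$ from the buffer into a new last block, with fine summary $\textsc{Init}(Q)$.
\If{all points of $B_1$ have expired at time $t$}
  \State Delete $B_1$.
\ElsIf{there is an eligible triple}
  \State Let $(B_i,B_{i+1},B_{i+2})$ be the eligible triple with the smallest $i$.
  \State Merge $B_i$ and $B_{i+1}$. The new fine summary is the \textsc{Union} of their
         coarse summaries. \label{li:merge}
\EndIf
\Statex (The coarse summary of a block is computed as soon as the block is created.)
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{le:drift}
Every summary computed by the algorithm, including those between the phases of
\textsc{Reduce}, satisfies (Inv-3). The same holds when \textsc{Init} and then
\textsc{Reduce} are applied to an arbitrary set.
\end{lemma}
\begin{proof}
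Fix a point $p$ and follow the sequence of summaries that contain it, each computed from the
previous one. Their levels never decrease. We claim that for every integer $j$ there are at
most two calls of \textsc{Absorb} at level $j$ in which the anchor of $p$ belongs to~$Y$.
Calls at level $-\infty$ cause no displacement. So the claim implies that, at level~$\ell$,
the distance from $p$ to its anchor is at most $\sum_{j\leq\ell}2\cdot2^{j+1}=8\cdot 2^\ell$.

Such a call is of one of two kinds. Either it raises the level of the summary of $p$ to~$j$,
which happens at most once. Or it is a \emph{tie}: a merge of $B_i$ and $B_{i+1}$ with
$p\in B_{i+1}$ and $\gamma(B_i)=\gamma(B_{i+1})=j$. Consider the first tie at level~$j$. If
$i=1$, then $p$ stays in the oldest block from now on, so there is no further tie. If $i>1$,
then $(B_{i-1},B_i,B_{i+1})$ is not eligible, by the choice of~$i$. Therefore
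$\gamma(B_{i-1})>j$.

So after the tie, the predecessor of the block of $p$ has coarse level greater than~$j$. This
remains true when the predecessor is merged with an older block, and when the block of $p$ is
merged with a newer one. If the predecessor is deleted, then $p$ is in the oldest block. If
the predecessor is merged with the block of~$p$, then that merge has level greater than~$j$.
In no case is there a second tie at level~$j$.
\end{proof}

Next we show that a high level certifies a large optimal radius.

\begin{lemma}\label{le:cert}
Suppose that \textsc{Reduce} performs a phase of level $\ell$ on a summary of~$B$, or that $B$
is a block with $\gamma(B)=\ell>-\infty$. Then
\begin{enumerate}
\item[(i)] $\optkz(B)\geq(16/\delta)\,2^\ell$;
\item[(ii)] $B$ contains two points at a nonzero distance of at most $2^{\ell+1}$, and more
than $m$ points with pairwise distances greater than $2^{\ell-1}$.
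\end{enumerate}
\end{lemma}
\begin{proof}
By induction over the merges, a finite $\gamma(B)$ is the level of a phase that was performed
on a summary of a subset of~$B$. Both conclusions pass to supersets, so it suffices to
consider a phase. At its start the size exceeds $M$, so there are more than $m$ anchors. The
smallest key is positive and at most $2^{\ell+1}$. With \eqref{eq:sep} this gives~(ii).

Suppose (i) fails. Before the phase the level is at most $\ell-1$, so every point is within
$4\cdot2^\ell$ of its anchor. Hence all but $z$ representatives have their anchor in one of $k$
balls of radius $(20/\delta)2^\ell$. By \eqref{eq:pack} and \eqref{eq:sep}, each of these balls
contains at most $(160/\delta)^d$ anchors. The size is thus at most
$z+(z+1)k(160/\delta)^d\leq M$, a contradiction.
\end{proof}

Let $S(t)\subseteq P(t)$ consist of the unexpired points that are in the buffer or are
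representatives in a fine summary.

\begin{lemma}\label{le:cover}
Every block $B$ that meets $P(t)$ satisfies $16\cdot2^{\lambda(B)}\leq\delta\cdot\optkz(P(t))$.
Every point of $P(t)\setminus S(t)$ has $z+1$ points of $S(t)$ within distance
$\delta\cdot\optkz(P(t))$.
\end{lemma}
\begin{proof}
The first statement is trivial if $\lambda(B)=-\infty$. Otherwise $B$ was made by a merge, and
at that moment it was followed by a block $B'$ with $\gamma(B')\geq\lambda(B)$. All points of
$B'$ are newer than those of~$B$, so $B'\subseteq P(t)$. Now apply Lemma~\ref{le:cert}(i) to~$B'$.

A point $p\in P(t)\setminus S(t)$ lies in some block $B$ and is not a representative in its
fine summary. By (Inv-2), its anchor has $z+1$ representatives that are newer than~$p$, and
these belong to~$S(t)$. By (Inv-3), they are within $16\cdot2^{\lambda(B)}$ of~$p$.
\end{proof}

\begin{lemma}\label{le:blocks}
After every round there are at most $3+2\log(2+\delta\sigma/k^{1/d})$ blocks.
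\end{lemma}
\begin{proof}
The number of blocks only grows in a round without a deletion or a merge, so consider such a
round. Then $B_2,\ldots,B_s\subseteq P(t)$, and no triple is eligible. Let $\Delta$ be the
diameter of~$P(t)$. If $i\geq2$ and $\gamma(B_i)$ is finite, then Lemma~\ref{le:cert}(ii) and
\eqref{eq:pack} give
\[
\frac{\Delta}{2\sigma}\;\leq\;2^{\gamma(B_i)}\;\leq\;\frac{8\Delta}{m^{1/d}}\;\leq\;\frac{\delta\Delta}{20k^{1/d}} .
\]
So, counting $-\infty$, the number $K$ of distinct values among
$\gamma(B_2),\ldots,\gamma(B_s)$ is at most $1+\log(2+\delta\sigma/k^{1/d})$. For every
$i\geq4$, one of $B_{i-1}$ and $B_{i-2}$ has a higher coarse level than~$B_i$. If
$s\geq 2K+2$, we could take $K$ such steps starting from $B_s$ and find $K+1$ distinct values.
Hence $s\leq 2K+1$.
\end{proof}

\paragraph*{Reporting a solution}
Given $0<\eps\leq1$, we take $\delta:=\eps/4$. To answer a query at time~$t$, we apply
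\textsc{Init} and \textsc{Reduce} to $S(t)$. Let $S'$ be the resulting set of at most $M$
representatives, and write $\opt:=\optkz(P(t))$. By (Inv-2), (Inv-3) and
Lemma~\ref{le:cert}(i), every point of $S(t)\setminus S'$ has $z+1$ points of $S'$ within
$\delta\cdot\opt$. It follows that
\begin{equation}\label{eq:core}
\text{every point of $P(t)\setminus S'$ has $z+1$ points of $S'$ within distance $2\delta\cdot\opt$.}
\end{equation}
Indeed, for a point outside $S(t)$, either all $z+1$ points given by Lemma~\ref{le:cover} are
in~$S'$, or one of them has $z+1$ points of $S'$ within $\delta\cdot\opt$.

We run a static $\alpha$-approximation algorithm on $S'$, which yields $k$ balls of radius
$r\leq\alpha\cdot\opt$. Among any $z+1$ points of~$S'$, at least one is covered. So by
\eqref{eq:core}, increasing the radius to $r+2\delta\cdot\opt$ gives a valid solution
for~$P(t)$. In particular $\opt\leq r/(1-2\delta)$, and therefore
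$r+2\delta\cdot\opt\leq r/(1-2\delta)\leq(1+\eps)r$. We report the balls with radius
$(1+\eps)r$. As in~\cite{bmz}, the same sketch serves every $k'\leq k$, because
$\opt\leq\opt_{k',z}(P(t))$.

\subsection{Time complexity}
We use one external result. Cole and Gottlieb~\cite{cg} give a deterministic linear-size
structure for $n$ points in a space of constant doubling dimension. It supports insertions,
deletions and $2$-approximate nearest-neighbor queries in $O(\log n)$ time, independently of
the spread. Each of our three operations builds such a structure on the anchors from scratch.
It keeps the sets $R(a)$ in meldable heaps ordered by arrival time, and the keys in a priority
queue.

\begin{lemma}\label{le:time}
On inputs of size~$n$, the operations \textsc{Init}, \textsc{Union} and \textsc{Reduce} take
$O(n\log n)$ time and $O(n)$ storage.
\end{lemma}
\begin{proof}
There are at most $n$ transfers, and each representative is discarded at most once. So the
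transfers take $O(n\log n)$ time in total. The remaining work is $O(\log n)$ per element of
each set~$Y$. This settles \textsc{Init} and \textsc{Union}. For \textsc{Reduce} we must show
that the sets $Y$ have total size~$O(n)$.

The last three phases contribute at most $3n$. Consider an earlier phase, of level~$\ell$, and
an anchor $a\in Y$. Let $b$ be the neighbor found when $a$ was last refreshed, so that
$\dist(a,b)\leq2^{\ell+1}$. Let $a'$ be the anchor that holds the points of $b$ at the start of
the phase. It is reached from $b$ by transfers at distinct levels below~$\ell$. Hence
$\dist(b,a')\leq2^{\ell+1}$ and $\dist(a,a')\leq2^{\ell+2}$.

If $a'=a$, then $a$ has received a transfer since it was last refreshed, and we charge that
transfer. A transfer is charged at most once, because $a$ is deleted or refreshed before the
next set $Y$ is formed.

If $a'\neq a$, we apply \eqref{eq:sep} to the third phase after this one, whose level is at
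least $\ell+3$. It shows that $a$ or $a'$ is deleted in this phase or in one of the next two,
and we charge that anchor. An anchor $x$ is charged from at most three phases. In such a
phase, the charging anchors lie within $2^{\ell+2}$ of~$x$, so by \eqref{eq:pack} and
\eqref{eq:sep} there are at most $32^d$ of them.
\end{proof}

We keep the blocks in a doubly linked list, and the eligible triples in a second list, sorted
from old to new. Appending a block affects only the end of the second list. Deleting $B_1$, or
merging at the oldest eligible triple, removes and inserts $O(1)$ triples at its front. Hence a
round takes $O(M\log M)$ time.

We spread this work evenly over the next $M$ arrivals. The round works on copies of the
summaries, and it changes the sketch by $O(1)$ pointer updates when it is finished. Until then
its batch stays in the buffer, which therefore holds at most $2M$ points.
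Lemma~\ref{le:cover} is not affected by this delay. Together with Lemma~\ref{le:blocks}, this
proves our main result.

\begin{theorem}\label{th:main}
Let $k\geq1$, $z\geq0$ and $0<\eps\leq1$. Consider a stream in a space of doubling
dimension~$d$ in which every window has spread at most~$\sigma$, and let
\[
N:=\frac{k(z+1)}{\eps^d}\,\log\Bigl(2+\frac{\eps\sigma}{k^{1/d}}\Bigr).
\]
There is a deterministic sketch, which needs neither $\sigma$ nor any bound on the distances,
such that:
\begin{itemize}
\item It uses $O(N)$ storage.
\item An arrival takes $O(\log(2k(z+1)/\eps))$ time in the worst case, and a departure takes
no time.
\item Given a static $\alpha$-approximation algorithm with running time $T(\cdot)$, it can
report at any time $t$ a valid solution for $P(t)$ of radius at most
$(1+\eps)\alpha\cdot\optkz(P(t))$. This takes $O(N\log N)+T(O(k(z+1)/\eps^d))$ time.
\end{itemize}
\end{theorem}

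\subsection{A smaller sketch for the Euclidean 1-center problem}
For one center in Euclidean space it suffices to be accurate in $O(1/\eps^{(d-1)/2})$
directions. Chan and Sadjad~\cite{cs} used this for the diameter problem without outliers.
We combine it with our blocks.

\begin{theorem}\label{th:one}
Let $0<\eps\leq1/2$. For the $1$-center problem with $z$ outliers in Euclidean $\Reals^d$,
there is a deterministic $(1+\eps)$-approximate sliding-window sketch that uses
$O((z+1)\eps^{-(d+1)/2}\log(2+\sigma))$ storage and needs no bound on the distances.
\end{theorem}
\begin{proof}
Maintain the blocks with $k=1$ and $\delta=1$. Then $m=O(1)$, and there are
$O(\log(2+\sigma))$ blocks. Let $V$ be a set of $O(\eps^{-(d-1)/2})$ unit vectors such that
every unit vector is within $\sqrt\eps$ of one of them. For every vector $x$ there is then a
$u\in V$ with $\langle x,u\rangle\geq(1-\eps/2)\|x\|$.

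For each block $B$ and each $u\in V$, partition $\Reals^d$ into the slabs
\[
\{x: j\eps2^{\lambda(B)}\leq\langle x,u\rangle<(j+1)\eps2^{\lambda(B)}\},\qquad j\in\mathbb{Z},
\]
or into the hyperplanes orthogonal to $u$ if $\lambda(B)=-\infty$. For each slab we store the
(at most) $z+1$ newest points of $B$ in it. A merge never lowers $\lambda$, so the new slabs
are unions of old ones, and the new sets can be computed from the old sets.

The fine summary of $B$ has at most $2M$ representatives. All other points of $B$ are assigned
to anchors with $z+1$ representatives, and there are at most $2m$ such anchors. By (Inv-3),
these other points meet $O(1/\eps)$ slabs per direction. So we store $O((z+1)/\eps)$ points per
block and direction, which gives the storage bound.

At time $t$, let $S$ consist of the unexpired points that are stored for a slab or in the
buffer. Compute an optimal solution for~$S$, with center $c$ and radius
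$r\leq\opt:=\opt_{1,z}(P(t))$. Let $p\in P(t)\setminus S$, and choose $u\in V$ for $x=p-c$. The
slab of $p$ holds $z+1$ newer points of~$S$, and one of them is within $r$ of~$c$. By
Lemma~\ref{le:cover} the slab has width at most $\eps\cdot\opt/16$. Hence
\[
\|p-c\|\leq r':=\frac{r+\eps\cdot\opt/16}{1-\eps/2}.
\]
So the ball of radius $r'$ around $c$ is a valid solution for $P(t)$, and $\opt\leq r'$.
Substituting this into the definition of $r'$ gives $r'\leq r/(1-9\eps/16)\leq(1+\eps)r$.
We report center $c$ and radius $(1+\eps)r$.
\end{proof}

%------------------------------------------------------------------
\section{Lower bounds}
%------------------------------------------------------------------
We first reduce the task to the construction of a static configuration. We then construct
such a configuration in a doubling space and in Euclidean space.

\paragraph*{The lower-bound model}
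One point arrives at each time $1,2,\ldots$, and $W$ is an integer. The storage of an algorithm
is the maximum number of bits it keeps between two arrivals. It has free access to the metric
space, to the current time, and to an unlimited string of random bits. We say that it
\emph{approximates the radius} if, for every fixed stream and time~$t$, with probability at
least $2/3$ it outputs a value between $\optkz(P(t))$ and $(1+\eps)\optkz(P(t))$. It
\emph{approximates the centers} if, with the same probability, it outputs $k$ points such that
all but $z$ points of $P(t)$ are within $(1+\eps)\optkz(P(t))$ of one of them.

A \emph{ladder} of length $n$ consists of distinct points $p_0,\ldots,p_n$ and sets
$Y_1,\ldots,Y_n\subseteq X$ such that, for all $1\leq j\leq n$,
\[
\{p_0,\ldots,p_j\}\subseteq Y_j,\qquad |Y_j|\leq3n,\qquad
\opt_{k,0}(Y_j)>(1+\eps)\cdot\opt_{k,0}(Y_j\setminus\{p_j\}).
\]
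The ladder is \emph{strong} if, for each~$j$, no set of $k$ centers is $(1+\eps)$-approximate
(without outliers) for both $Y_j$ and $Y_j\setminus\{p_j\}$. Related sequences underlie the
scatter dimension of a metric space~\cite{abbasi,bp}.

The next lemma borrows two ideas from~\cite{bmz}: the large scales arrive first, and a group is
topped up so that a single expiration decides whether it can be discarded. We use them to run
a binary search on the arrival times, which we analyze like the augmented indexing
problem~\cite{mnsw}.

\begin{lemma}\label{le:ladder}
Suppose that $X$ has a ladder of length $n$ and that $W\geq6(z+1)n$. Then any algorithm that
approximates the radius uses $\Omega\bigl((z+1)n\log\frac{W}{(z+1)n}\bigr)$ bits. If the ladder
is strong, the same holds for any algorithm that approximates the centers. Each stream in the
proof only uses points from $\{p_0,\ldots,p_n\}\cup Y_j$ for a single~$j$.
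\end{lemma}
\begin{proof}
Let $b:=\lfloor\log\frac{W}{2(z+1)n}\rfloor\geq1$. Let $x$ be a uniformly random string of
$(z+1)nb$ bits. We read it as numbers $x_{j,a}\in\{0,\ldots,2^b-1\}$, for $1\leq j\leq n$ and
$0\leq a\leq z$, each written with its most significant bit first.

The stream starts with one segment of length $2^b$ for each pair $(j,a)$. The segments are
ordered by decreasing~$j$, and for equal $j$ by increasing~$a$. Segment $(j,a)$ has $p_j$ at
offset $x_{j,a}$ and $p_0$ everywhere else. This prefix ends at time $(z+1)n2^b\leq W/2$. Let
$\Gamma$ be the memory state at that time.

Given $j$, $a$ and $0\leq y<2^b$, we can use $\Gamma$ to test whether $x_{j,a}\geq y$. Let
$\tau$ be the time of offset $y$ in segment $(j,a)$. Continue the stream with $a$ copies of $p_j$
and $z+1$ copies of every point of $Y_j\setminus\{p_j\}$. These are at most $3(z+1)n\leq W/2$
points. Then add copies of $p_0$ until time $\tau+W-1$, so that the window starts at~$\tau$.

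Now all points in the window belong to~$Y_j$, and every point of $Y_j\setminus\{p_j\}$ occurs at
least $z+1$ times. There are $a$ new copies of $p_j$, and $z-a$ copies from the later segments.
There is one more copy exactly if $x_{j,a}\geq y$. So the valid solutions for the window are the
covers of $Y_j$ if $x_{j,a}\geq y$, and the covers of $Y_j\setminus\{p_j\}$ otherwise. By the
definition of a (strong) ladder, no output is correct in both cases. The test therefore succeeds
with probability at least~$2/3$.

Given the bits $x_{<i}$ that precede it, a bit $x_i$ is determined by one test: let $y$ consist of
the known leading bits of the relevant number, followed by a one and then zeros. Let $Z$ be the
random string of the algorithm, and let $H$ be the binary entropy function. By the chain rule and
Fano's inequality, the number of bits in $\Gamma$ is at least
\[
I(x;\Gamma\mid Z)=\sum_i I(x_i;\Gamma\mid x_{<i},Z)\geq(1-H(1/3))\,(z+1)nb. \qedhere
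\]
\end{proof}

\paragraph*{A lower bound for doubling spaces}
Let $2^d\geq2$ be an integer, let $0<\eps<1/16$, and let $\sigma\geq2k^{1/d}/\eps$. Let $h\geq1$
be the largest integer with $\mu:=2^{-h-3}>\eps$, so that $2^h=\Theta(1/\eps)$ and $\mu\leq1/16$.
Define
\[
L:=\lfloor\log_8(4\eps\sigma/k^{1/d})\rfloor\geq1,\qquad D_i:=8^i .
\]
Let $U_h$ be the set of strings of length $h$ over $2^d$ letters. Two distinct strings whose
longest common prefix has length $j$ are at distance~$2^{-j}$.

We build spaces $X_0\subset\cdots\subset X_L$, where $X_0$ is a single point, the \emph{origin}.
To obtain $X_i$ we add to $X_{i-1}$ two copies $G_i$ and $C_i$ of $U_h$, both scaled by $D_i/8$.
The smallest distance inside either copy is $2\mu D_i$. For $p\in G_i$, let $c_p$ be the
corresponding point of~$C_i$. Every point of $X_{i-1}$ is at distance $D_i/3$ from all of $C_i$,
and at distance $D_i$ from all of~$G_i$. For $p,q\in G_i$ we set
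\[
\dist(c_p,q):=\begin{cases}(1+\mu)D_i&\text{if $q=p$,}\\(1-\mu)D_i&\text{if $q\neq p$.}\end{cases}
\]
Thus $c_p$ is a good center exactly when $p$ need not be covered.

We check by induction that this is a metric. The diameter of $X_{i-1}$ is at most
$(1+\mu)D_{i-1}<D_i/6$, so $X_{i-1}\cup C_i$ is a metric space of diameter $D_i/3$. Now take a
triangle that meets both $X_{i-1}\cup C_i$ and~$G_i$. The two sides that cross between these sets
are its longest sides, and they differ by at most $2\mu D_i$. The third side is at least that
long, unless both its endpoints are in $X_{i-1}$, in which case the long sides are equal.

The space $X$ consists of $k$ copies of $X_L$, which we call \emph{clusters}. We label them by
distinct strings from $U_{h'}$, where $h':=\lceil(\log k)/d\rceil$. Points in different clusters are
at distance $2^{h'+1}D_L$ times the distance between the labels, which is at least $4D_L$. The
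diameter of $X$ is at most $4k^{1/d}D_L$ and its smallest distance is $16\mu>16\eps$. So its spread
is at most~$\sigma$.

The construction splits $X$ recursively down to single points: strings are split by their next
letter, $X_i$ is split into $X_{i-1}\cup C_i$ and~$G_i$, and $X_{i-1}\cup C_i$ is split into
$X_{i-1}$ and~$C_i$. Each split has at most $2^d$ parts, and the distances between parts are at
least twice the diameter of every part. For a ball with more than one point, take the smallest set
in this hierarchy that contains it. The radius of the ball is at least a distance between two
parts of this set, so each part fits in a ball of half the radius. Hence $X$ has doubling
dimension at most~$d$.

To define the ladder, mark one point $g_i\in G_i$ for each~$i$. Let $p_0$ be one of the origins.
Let $p_1,\ldots,p_n$ be the unmarked points of the sets $G_i$ of all clusters, in order of
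increasing~$i$. Thus $n=kL(2^{dh}-1)\geq k$. Suppose that $p=p_j$ lies in~$G_i$. Then $Y_j$ consists
of the $k$ origins, the unmarked points of $G_1,\ldots,G_i$ in all clusters, and the point $g_i$ in
the cluster of~$p$. We have $|Y_j|\leq n+k+1\leq3n$.

Any cover of $Y_j\setminus\{p\}$ by $k$ balls of radius at most $2D_i$ has one center in each
cluster, and this center lies in~$X_i$. In a cluster not containing~$p$, the center $c_{g_i}$
achieves radius $(1-\mu)D_i$. In the cluster of~$p$ we have the following.
\begin{itemize}
\item The center $c_p$ needs radius $(1-\mu)D_i$ without $p$, and radius $(1+\mu)D_i$ with~$p$.
\item Every other center needs radius at least $D_i$, even without~$p$. Indeed, a center in $G_i$
must reach the origin, a center in $X_{i-1}$ must reach~$g_i$, and a center $c_q$ with $q\neq p$
must reach~$q$. The origin achieves radius~$D_i$, also with~$p$.
\end{itemize}
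So $\opt_{k,0}(Y_j\setminus\{p\})=(1-\mu)D_i$ and $\opt_{k,0}(Y_j)=D_i$. Since $\mu>\eps$, the
point $c_p$ belongs to every $(1+\eps)$-approximate set of centers for $Y_j\setminus\{p\}$, and to
none for~$Y_j$. We have found a strong ladder with $(z+1)n=\Theta(N)$, and
Lemma~\ref{le:ladder} gives the following result.

\begin{theorem}\label{th:lb}
Let $2^d\geq2$ be an integer, $k\geq1$, $z\geq0$, $0<\eps<1/16$ and $\sigma\geq2k^{1/d}/\eps$. Let
$N$ be as in Theorem~\ref{th:main}, and let $W\geq CN$ for a sufficiently large constant $C=C(d)$.
There is a metric space of doubling dimension at most $d$ and spread at most $\sigma$ in which any
randomized algorithm that approximates the radius, or the centers, uses $\Omega(N\log(W/N))$ bits.
\end{theorem}

This space has $O(N)$ points, and our sketch can store ages, capped at~$W$, in place of arrival
times. It then uses $O(N\log W)$ bits. So for $W\geq CN^2$, Theorems~\ref{th:main} and~\ref{th:lb}
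match up to a constant factor, also when storage is measured in bits.

Smaller spreads are covered as well. Suppose that $64k^{1/d}\leq\sigma<2k^{1/d}/\eps$. A window
has $O(\sigma^d)$ distinct locations, and keeping the $z+1$ newest points at each of them solves
the problem exactly. Theorem~\ref{th:lb}, applied with $2k^{1/d}/\sigma$ in place of~$\eps$, shows
that this is optimal. Hence, for long windows, the optimal storage is
$\Theta(\min(N,(z+1)\sigma^d))$ words for all $\eps<1/16$ and all $\sigma\geq64k^{1/d}$.

\paragraph*{A lower bound for Euclidean spaces}
As in~\cite{bbm}, we isolate a point with a few large balls that are held in place by distant
points. The difficulty is that we may have fewer than $d$ balls. We therefore place the points on
nested spheres: the first ball cuts off a small cap, the second ball cuts off a cap of a smaller
sphere inside that cap, and so on.

Let $\kappa:=\min(k,d)$ and $\eta:=256\eps$. Define
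\[
s_1:=1,\qquad s_{a+1}:=\sqrt{\eta s_a},\qquad \theta_a:=16\sqrt{\eta/s_a}=16s_{a+1}/s_a .
\]
Then $s_a/\eta=\eta^{-2^{1-a}}$. We assume that $\eps$ is so small that $\theta_a\leq1$ for all
$a\leq d$. Let $Q$ be the family of all sums $\sum_{a=1}^{\kappa}r_au_a$ obtained as follows. The
coefficient $r_a$ is a multiple of $\eta$ in $[s_a/2,s_a]$. The vector $u_a$ comes from a maximal
$\theta_a$-separated subset of the unit sphere of $\{u_1,\ldots,u_{a-1}\}^\perp$, where one such
subset is fixed for each choice of $u_1,\ldots,u_{a-1}$. There are
$\Theta((s_a/\eta)^{1+(d-a)/2})$ choices for the pair $(r_a,u_a)$. Since
\[
\sum_{a=1}^\kappa(d-a+2)2^{-a}=d-(d-\kappa)2^{-\kappa}=e(k,d),
\]
we have $|Q|=\Theta(\eps^{-e(k,d)})$. All points of $Q$ have norm between $1/2$ and~$2$. We order
$Q$ lexicographically by $(r_1,\ldots,r_\kappa)$, breaking ties arbitrarily.

\begin{lemma}\label{le:caps}
Let $p=\sum r_au_a\in Q$, and let $q$ be an earlier member of $Q$ or a point of norm at most $1/4$.
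Then $\|p-q\|\geq\eta$, and for some $a$ the point $q$ lies in the ball with center $p-64u_a$ and
radius $\rho:=64-\eta/2$.
\end{lemma}
\begin{proof}
It suffices to find an $a$ such that $\xi:=\langle p-q,u_a\rangle$ satisfies $\xi\geq\eta$ and
$\|p-q\|^2\leq64\xi$. Indeed, then
\[
\|q-p+64u_a\|^2=\|p-q\|^2-128\xi+64^2\leq64^2-64\eta\leq\rho^2 .
\]
If $\|q\|\leq1/4$ we take $a=1$, which gives $\xi\geq1/4$ and $\|p-q\|\leq9/4$.

Otherwise write $q=\sum r'_au'_a$, and let $a$ be the first index with
$(r_a,u_a)\neq(r'_a,u'_a)$. Then $r'_a\leq r_a$, and $\theta:=\|u_a-u'_a\|$ is either zero or at
least~$\theta_a$. We have $p-q=r_au_a-r'_au'_a+w-w'$, where $w\perp u_a$, $w'\perp u'_a$, and both
$w$ and $w'$ have norm at most $2s_{a+1}=s_a\theta_a/8$. Therefore
\[
\xi=(r_a-r'_a)+r'_a\theta^2/2-\langle w',u_a-u'_a\rangle\geq(r_a-r'_a)+s_a\theta^2/8 .
\]
If $\theta=0$ then $r_a-r'_a\geq\eta$, and otherwise $s_a\theta^2/8\geq32\eta$. So $\xi\geq\eta$.
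Finally, since $s_a\leq1$ and $s_{a+1}\leq\sqrt\eta$,
\[
\|p-q\|\leq(r_a-r'_a)+s_a\theta+4s_{a+1}\leq\sqrt\xi+3\sqrt\xi+4\sqrt\xi=8\sqrt\xi. \qedhere
\]
\end{proof}

A cluster now consists of an origin and the scaled sets $1000^iQ$ around it, for $0\leq i<L$. We
take $k-\kappa+1\geq k/d$ clusters. Their origins are distinct points of a grid with spacing
$1000^L$ and $\lceil k^{1/d}\rceil$ points per side. Let $p_0$ be one of the origins. Let
$p_1,\ldots,p_n$ be all points of the scaled sets, ordered first by~$i$, then by the order of~$Q$,
and then by cluster. Thus $n=\Theta(kL\eps^{-e(k,d)})$, and $n\geq k$ when $\eps$ is small.

Suppose that $p_j$ is a copy of $\sum r_au_a$ at scale $1000^i$. Let $Y_j$ consist of all origins,
the points $p_1,\ldots,p_j$, and the points
\[
f_a:=p_j-1000^i(64+\rho)u_a\qquad(1\leq a\leq\kappa).
\]
Then $|Y_j|\leq n+k+1\leq 3n$. The $\kappa$ balls of Lemma~\ref{le:caps}, suitably scaled and
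translated, cover the points $f_a$ and the rest of $Y_j\setminus\{p_j\}$ in the cluster of~$p_j$.
Each other cluster needs one ball of radius $2\cdot1000^i$. Hence
$\opt_{k,0}(Y_j\setminus\{p_j\})\leq1000^i\rho$. On the other hand, $p_j$, the points $f_a$ and the
other $k-\kappa$ origins are $k+1$ points with pairwise distances at least $1000^i(64+\rho)$. So
\[
\opt_{k,0}(Y_j)\geq1000^i(\rho+\eta/4)>(1+\eps)\cdot1000^i\rho,
\]
and we have a ladder.

It remains to bound the spread of $\{p_0,\ldots,p_n\}\cup Y_j$. The distance from $f_a$ to its origin
is between $125\cdot1000^i$ and $130\cdot1000^i$, so $f_a$ is far from all scaled sets. By
Lemma~\ref{le:caps}, the smallest distance is therefore at least~$\eta$. The diameter is
$O(k^{1/d}1000^L)$. We choose $L$ as large as a spread of $\sigma$ allows and apply
Lemma~\ref{le:ladder}.

\begin{theorem}\label{th:lb-eucl}
For every integer $d\geq1$ there is a constant $C$ such that the following holds. Let $k\geq1$,
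$z\geq0$, $0<\eps\leq1/C$ and $\sigma\geq Ck^{1/d}/\eps$, and let
\[
N':=\frac{k(z+1)}{\eps^{e(k,d)}}\,\log\Bigl(2+\frac{\eps\sigma}{k^{1/d}}\Bigr).
\]
If $W\geq CN'$, then any randomized algorithm that approximates the radius on streams of spread at
most $\sigma$ in Euclidean $\Reals^d$ uses $\Omega(N'\log(W/N'))$ bits.
\end{theorem}

For long windows and words of $O(\log W)$ bits, this matches Theorem~\ref{th:main} when $k\geq d$.
It matches Theorem~\ref{th:one} when $k=1$ and $\sigma\geq1/\eps^2$.

%------------------------------------------------------------------
\section{Concluding remarks}
%------------------------------------------------------------------
We determined, up to a constant factor, the storage needed for a $(1+\eps)$-approximation of the
$k$-center problem with outliers over long sliding windows in spaces of constant doubling dimension.
It is the same for deterministic and randomized algorithms. It can be achieved without any knowledge
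of the distances, and with a worst-case update time that is logarithmic in $k$, $z$ and $1/\eps$.

We did not settle the Euclidean case with $1<k<d$, where the optimal exponent of $1/\eps$ lies
between $d-(d-k)/2^k$ and~$d$. The first open case is that of two centers in~$\Reals^3$, with an
exponent between $11/4$ and~$3$. We also have no lower bound on the update time. In particular, can
it be made independent of~$z$?

\end{document}
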